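# Quantum Entanglement, Stabilizer Codes, Multilinear Polynomials and Einstein Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for a large class of entangled states, the zero set of the associated multilinear polynomial solves Einstein's equation. In particular, a stabilizer code on $n$ qubits contains only genuinely entangled states if and only if the hypersurface in $(\mathbb P^1)^n$ of every code state carries a Kähler–Einstein metric. These hypersurfaces may be singular. Furthermore, we extend the existence of the metric to every prime power local dimension, and we apply it to quantum circuits. In addition, for every $n\ge5$ we give a genuinely entangled state with maximally mixed one-qubit marginals that has no such metric. No state of this kind exists for $n\le4$.

## 1. Introduction

Entanglement is a basic resource for teleportation and quantum error correction, and it has long been studied with algebraic geometry. A pure state defines a hypersurface in a product of projective spaces, and the singularities of this hypersurface have been used to classify states [2,3].

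Recently, Romero, Montoya-González and Velazquez-Alvarado [1] associated entangled two-qubit states with bilinear polynomials that cannot be factored. They represented the Bell states by the graphs of these polynomials, and compared the action of a circuit on such a graph with gravity. It is natural to ask whether this comparison can be made into an equation.

For four qubits the answer is known. Belousov and Loginov [4] proved that every smooth hypersurface of degree $(1,1,1,1)$ in $(\mathbb P^1)^4$ carries a Kähler–Einstein metric. Cheltsov, Fedorchuk, Fujita and Kaloghiros [5] treated the singular ones. Their result implies that every genuinely entangled four-qubit state with maximally mixed one-qubit marginals has such a metric. For more qubits the standard states of quantum information typically give singular hypersurfaces. There we know of no earlier existence result apart from toric cases such as the GHZ states [6].

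In this paper we show the following.

- For any number of qubits, all states of a stabilizer code are genuinely entangled if and only if all their hypersurfaces are Kähler–Einstein (Theorem 1). This covers all connected graph states, all logical states of the toric code, and linear spaces of states of dimension $2^{n-O(\sqrt n)}$.
- The metrics also exist for connected codes of qudits of any prime power dimension (Theorem 2).
- The four-qubit criterion of [5] fails for every $n\ge5$ (Theorem 3).

The proof follows Nadel's method [7]. The idea of using a Heisenberg group to constrain a Hilbert polynomial comes from Cheltsov and Shramov [8], who used it on one projective space. The flag argument for qudits is a form of the method of Abban and Zhuang [9]. The combinatorial test for genuine entanglement of a qubit code is due to Makuta and Augusiak [10].

This paper is organized as follows. In Sec. 2 we define the geometry of a state and list the results we use. In Sec. 3 we discuss Bell states and stabilizer codes. In Sec. 4 we prove the theorem for qubits, and in Sec. 5 the general case. In Sec. 6 we study circuits. In Sec. 7 we construct states without an Einstein metric. Sec. 8 gives a summary.

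## 2. Entangled states, multilinear polynomials and geometry

Suppose that we have $n\ge2$ systems of dimension $d\ge2$. A nonzero state $\psi=\sum\psi_{j_1\dots j_n}|j_1\dots j_n\rangle$ defines
$$F=\sum\psi_{j_1\dots j_n}\,x_{1,j_1}\cdots x_{n,j_n},\qquad X=X_\psi=\{F=0\}\subset Y=(\mathbb P^{d-1})^n .$$
For $d=2$, setting $x_{i,0}=1$ gives the polynomial of [1]. A factorization of $F$ separates the systems into groups. Hence $F$ is irreducible exactly when $\psi$ is *genuinely entangled*, that is, not a product across any bipartition.

We use the zero set rather than the graph, because invertible local operators change it only by an isomorphism. The graph lacks this property. The Bell polynomials $1+xy$ and $x+y$ differ by a one-qubit gate, but their graphs are a saddle and a plane.

Write $\mathcal O(a)$ for the line bundle of multidegree $a\in\mathbb Z^n$, and $L=\mathcal O(1,\dots,1)$. Let $\pi_j$ be the projection that forgets the $j$-th factor. For $a\in\mathbb N^n$, the sequence $0\to\mathcal O_Y(a)\otimes L^{-1}\to\mathcal O_Y(a)\to\mathcal O_X(a)\to0$ gives
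$$H^0(Y,\mathcal O(a))\twoheadrightarrow H^0(X,\mathcal O(a)),\qquad H^i(X,\mathcal O(a))=0\quad(i>0).\tag{1}$$

An irreducible polynomial of degree at most one in each variable defines a hypersurface with rational singularities [11, Thm. 1.1]. Thus, for genuinely entangled $\psi$, $X$ is a Fano variety with canonical Gorenstein singularities, and
$$N=\dim X=n(d-1)-1,\qquad -K_X=(d-1)L .$$
A *Kähler–Einstein metric* on $X$ is a Kähler current $\omega\in c_1(X)$ with bounded potentials that is smooth on the regular locus and satisfies there
$$\operatorname{Ric}(\omega)=\omega$$
(see [12]). This is the Euclidean vacuum Einstein equation with positive cosmological constant.

Now let $E$ be a prime divisor over $X$, with log discrepancy $A(E)$. Put $R_m=H^0(X,mL)$ and $h_m=\dim R_m$, and define
$$v_E(t)=\lim_{m\to\infty}\frac{\dim\{s\in R_m:\operatorname{ord}_Es\ge tm\}}{h_m},\qquad S(E)=\int_0^\infty v_E(t)\,dt .$$
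The function $v_E$ is continuous and nonincreasing, equals $1$ at $0$, and vanishes for large $t$. Moreover $S(E)=\lim S_m(E)$, where
$$S_m(E)=\max_{\text{bases of }R_m}\ \frac1{mh_m}\sum_j\operatorname{ord}_Es_j .$$
The maximum is attained by every basis adapted to the filtration by $\operatorname{ord}_E$ [13].

We use four known results. Here lc means log canonical. For a linear system $\mathcal M$, the pair $(X,\alpha\mathcal M)$ is klt if $A(E)>\alpha\operatorname{ord}_E\mathcal M$ for all $E$.

**(A)** A klt Fano variety has a Kähler–Einstein metric if and only if it is K-polystable [14, Thm. 1.6]. It is K-stable if, in addition, its automorphism group is finite.

**(B)** Let a finite group $G$ act on $X$. If $A(E)>(d-1)S(E)$ for every $G$-invariant $E$, then $X$ is K-polystable [15, Cor. 4.14]. Conversely, if $X$ is K-polystable, then $A(E)\ge(d-1)S(E)$ for every $E$ [16]. Equality then forces $\operatorname{ord}_E$ to be proportional to the weight valuation of a one-parameter group of automorphisms [17, Thm. 4.1].

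**(C)** Let $(X,B)$ be a projective lc pair with $B$ effective. An intersection of two lc centers is a union of lc centers. If $W$ is any reduced union of lc centers and $D$ is a Cartier divisor with $D-K_X-B$ ample, then $H^i(X,\mathcal I_W(D))=0$ for $i>0$ [18, Thms. 2.2 and 2.4].

**(D)** Let $H$ be a smooth divisor in a smooth variety $V$, and let $B$ be an effective $\mathbb Q$-divisor not containing $H$. If $(H,B|_H)$ is lc at a point, then $(V,H+B)$ is lc near that point [19, Thm. 7.5].

Finally, a connected group of automorphisms of $X$ acts trivially on $\operatorname{Pic}X$, since $H^1(\mathcal O_X)=0$. It therefore acts projectively on each space $H^0(X,\mathcal O(e_i))=\mathbb C^d$, and so
$$\operatorname{Aut}^0(X)\subset \mathrm{PGL}_d^{\,n}.\tag{2}$$

## 3. Bell states and stabilizer codes

The Bell state $|00\rangle+|11\rangle$ has hypersurface $x_{1,0}x_{2,0}+x_{1,1}x_{2,1}=0$. This is a sphere, and its round metric is Einstein. The state is fixed by two commuting Pauli operators whose factors anticommute on each qubit. This is the property that we generalize.

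From now on $d$ is a power of a prime $p$, and $\zeta=e^{2\pi i/d}$. Define $\sigma|j\rangle=|j+1\rangle$ and $\tau|j\rangle=\zeta^j|j\rangle$ for $j\in\mathbb Z_d$. A Pauli operator $g=g_1\otimes\dots\otimes g_n$ has factors of the form $\sigma^k\tau^l$, up to phases. A *stabilizer code* $\mathcal C\ne0$ is the space of vectors fixed by a finite commutative group $G$ of Pauli operators.

For $g,h\in G$ define $c(g,h)\in\mathbb Z_d^n$ by
$$g_ih_i=\zeta^{c_i(g,h)}h_ig_i .$$
Since $g$ and $h$ commute, $\sum_ic_i(g,h)=0$. We call the code **connected** if the vectors $c(g,h)$ generate the whole group $\{c:\sum_i c_i=0\}$. For qubits, this holds if and only if every nonzero state of $\mathcal C$ is genuinely entangled [10, Thm. 2].

Here are three examples.

1. *Graph states.* The generators $g^{(i)}=\sigma_i\prod_{j\sim i}\tau_j$ give $c=\pm(e_i-e_j)$ for each edge $ij$. A connected graph therefore gives a connected code.
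2. *The toric code.* A star and a plaquette meeting in two edges $i,j$ give $c=e_i+e_j$. These pairs connect all edges of the lattice.
3. *Large codes.* Place $b^2$ systems in a square array and add one more, labelled $0$. Take the $2b$ generators $\sigma_0\prod_l\sigma_{kl}$ and $\tau_0^{-1}\prod_k\tau_{kl}$. They give $c=\pm(e_{kl}-e_0)$. This code is connected and has dimension $d^{\,n-2\sqrt{n-1}}$.

Notice that the hypersurfaces are often singular. Suppose that a qubit state has Schmidt rank $r$ across a cut with at least $r$ qubits on each side. Then $F=\sum_{k=1}^rF'_kF''_k$, and the $2r$ factors have a common zero, which is a singular point of $X$. This applies to the GHZ state for $n\ge4$ and to the ring graph state for $n\ge8$.

Now let $\mathcal C$ be connected, and let $a\in\mathbb N^n$ have entries that are not all congruent modulo $d$. Then there are $g,h\in G$ with $\eta=\zeta^{a\cdot c(g,h)}\neq1$. On
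$$H^0(Y,\mathcal O(a))=\bigotimes_i\operatorname{Sym}^{a_i}\mathbb C^d$$
the induced operators satisfy $gh=\eta\,hg$. Taking determinants on an invariant subspace or quotient of dimension $r$ gives $\eta^r=1$. The order of $\eta$ is a positive power of $p$, so we obtain the following.

**Lemma 1.** *For such $a$, every $G$-invariant subspace or quotient of $H^0(Y,\mathcal O(a))$ has dimension divisible by $p$.*

In particular, $F$ is irreducible for every nonzero $\psi\in\mathcal C$. Otherwise a factor of $F$ would span an invariant line, with $a$ the indicator vector of a proper nonempty set of systems.

## 4. Einstein metrics and multilinear polynomials, qubit case

Fix a nonzero state in a connected code, so that $G$ acts on $X$. We first study invariant singularities, for any prime power $d$.

Let $\mathcal M\subset|kL|$ be a $G$-invariant linear system. Suppose that $(X,\alpha\mathcal M)$ is not klt for some rational $\alpha>0$ with $\alpha k<d-1$. Let $\alpha_0\le\alpha$ be the lc threshold of $\mathcal M$, and put
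$$B=\frac{\alpha_0}{r}(M_1+\dots+M_r),$$
with $r>\alpha_0$ and $M_i\in\mathcal M$ general. By Bertini's theorem on a log resolution of $\mathcal M$, the pair $(X,B)$ is lc. Its lc centers are exactly the centers of the divisors $E'$ with $A(E')=\alpha_0\operatorname{ord}_{E'}\mathcal M$. Hence $G$ permutes them.

Let $W$ be the union of the translates of a minimal lc center. By (C), distinct translates are disjoint. For $a\in\mathbb N^n$ the class
$$\mathcal O(a)-K_X-B\sim_{\mathbb Q}\mathcal O(a)+(d-1-\alpha_0k)L$$
is ample. Then (C) and (1) show that $\mathcal O_W(a)$ has no higher cohomology, and that $H^0(W,\mathcal O(a))$ is a $G$-invariant quotient of $H^0(Y,\mathcal O(a))$.

Write $\chi(a)=\chi(W,\mathcal O(a))=h^0(W,\mathcal O(a))$. Taking $a=0$ gives $\chi(0)=1$. So $W$ is connected, and it is a single lc center. By Lemma 1,
$$\chi(a)\equiv0\pmod p\quad\text{if the }a_i\text{ are not all congruent modulo }d.\tag{3}$$

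Now fix $j$ and set $a_j=0$. Then $\mathcal O(a)$ is a pullback under $\pi_j$. By the projection formula, $\chi(a)$ is a polynomial of degree at most $\dim\pi_j(W)$ in the other $n-1$ entries.

Suppose that $\pi_j|_W$ is not surjective. Then this degree is less than $(n-1)(d-1)$. The finite difference of order $d-1$ in each variable must therefore vanish:
$$\sum_{\substack{0\le a_i\le d-1\\ a_j=0}}(-1)^{|a|}\prod_{i\ne j}\binom{d-1}{a_i}\,\chi(a)=0 .$$
The term $a=0$ equals $1$, and by (3) every other term is divisible by $p$. This is a contradiction.

Call a subvariety *dominant* if every $\pi_j$ maps it onto $(\mathbb P^{d-1})^{n-1}$. We have proved the following.

**Proposition 1.** *Let $\mathcal M\subset|kL|$ be $G$-invariant and let $\alpha>0$ be rational with $\alpha k<d-1$. If $(X,\alpha\mathcal M)$ is not klt, then some prime divisor $E'$ over $X$ has dominant center and satisfies $A(E')\le\alpha\operatorname{ord}_{E'}\mathcal M$.*

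For qubits $\dim X=n-1$, so no proper subvariety of $X$ is dominant. Hence all these pairs are klt.

Suppose then that $d=2$ and that a $G$-invariant divisor $E$ has $A(E)\le S(E)$. Since $v_E$ is continuous and at most $1$, there is $t>S(E)$ with $v_E(t)>0$. For large $m$, choose a nonzero $s\in R_m$ with $\operatorname{ord}_Es\ge tm$. Let $\mathcal M$ be spanned by the translates of $s$. For rational $\alpha$ slightly below $1/m$ we get $\alpha\operatorname{ord}_E\mathcal M>A(E)$, which is impossible. By (B) and (A), $X$ is K-polystable and Kähler–Einstein.

Conversely, a Fano variety is irreducible by definition. Together with [10, Thm. 2], this gives our first theorem.

**Theorem 1.** *For a stabilizer code $\mathcal C$ on $n\ge2$ qubits, the following are equivalent.*

1. *No nonzero state of $\mathcal C$ has a factorable polynomial $F$.*
2. *The code is connected.*
3. *For every nonzero $\psi\in\mathcal C$, the hypersurface $X_\psi$ is a K-polystable Fano variety and carries a Kähler–Einstein metric.*

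These geometries distinguish the states. For $n\ge4$, the Grothendieck–Lefschetz theorem gives $\operatorname{Pic}X=\mathbb Z^n$. Also, $X$ contains a whole fibre of each $\pi_j$, so its nef cone is generated by the $\mathcal O(e_j)$. As in [5, §2], every isomorphism $X_\psi\cong X_\phi$ therefore comes from invertible local operators and a permutation of the qubits.

In a connected code, each one-qubit marginal commutes with two anticommuting Pauli matrices, so it is maximally mixed. By the Kempf–Ness theorem [20], the homogeneous $\mathrm{SL}_2^n$-invariants of positive degree have no common zero on $\mathbb P(\mathcal C)$. They therefore define a finite map on it, and we obtain the following.

**Corollary 1.** *For a connected code on $n\ge4$ qubits, $\mathbb P(\mathcal C)$ parametrizes a complete family of Kähler–Einstein Fano varieties in which each isomorphism class occurs finitely many times. For $n=b^2+1$, the family can have dimension $2^{n-2b}-1$.*

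## 5. Einstein metrics and multilinear polynomials, general case

Now let $d\ge3$. Dominant centers exist in this case, and we have to show that they cannot destabilize $X$. Let $E'$ be a prime divisor over $X$ with dominant center $W$.

**Coordinates.** Choose a general point $q=(q_1,\dots,q_n)\in W$. Since $W$ is dominant, we may assume that:

- $W$ is smooth at $q$, and $\pi_n|_W$ is a submersion there;
- for every $i$, the linear form $F(q_1,\dots,x_i,\dots,q_n)$ is nonzero.

Choose coordinates so that $q_i=(1:0:\dots:0)$ and this linear form is $x_{i,1}$. Set $x_{i,0}=1$. Then $X$ is smooth at $q$, with local coordinates
$$(z_1,\dots,z_N)=(x_{1,d-1},\dots,x_{1,1};\ \dots;\ x_{n-1,d-1},\dots,x_{n-1,1};\ x_{n,d-1},\dots,x_{n,2}).$$
We call the last $d-2$ of these the *fibre coordinates*. For a nonzero germ $f$, let $\nu(f)\in\mathbb N^N$ be its lexicographically smallest exponent. Then $\nu(ff')=\nu(f)+\nu(f')$.

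**The set of exponents.** Let $F^{(i)}$ be $F$ with its first $i-1$ arguments fixed at $q$, and let $X_i=\{F^{(i)}=0\}$. Define $\nu$ on $X_i$ using the remaining coordinates. Let $\Gamma_i(m)$ be the set of values of $\nu$ on nonzero germs on $X_i$ of forms of degree $(m,\dots,m)$.

Put $D(m)=\binom{m+d-1}{d-1}$ and $D(-1)=0$. Germs with distinct values are linearly independent, and multiples of $F^{(i)}$ restrict to zero. Hence
$$|\Gamma_i(m)|\le D(m)^{n-i+1}-D(m-1)^{n-i+1}.\tag{4}$$

The variety $X_n$ is $\mathbb P^{d-2}$. So $\Gamma_n(m)$ consists of all exponents of total degree at most $m$, and equality holds in (4). Each coordinate has mean $m/(d-1)$ on $\Gamma_n(m)$.

For $i<n$, the equation of $X_i$ reads
$$-F^{(i+1)}=x_{i,1}F_1+\dots+x_{i,d-1}F_{d-1},\qquad F_1(q)=1 .$$
Thus $\nu(F^{(i+1)})=\nu(x_{i,1})$ on $X_i$. Consider two kinds of forms.

- Take $\mu u$, where $\mu$ is a monomial of degree $m$ in $x_{i,0},\dots,x_{i,d-1}$ and $u$ has degree $(m,\dots,m)$ in the later factors. These forms give $D(m)$ copies of $\Gamma_{i+1}(m)$.
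- For $1\le t\le m$, take $\mu\,(F^{(i+1)})^tu$, where $\mu$ has degree $m$ in $x_{i,1},\dots,x_{i,d-1}$ and $u$ has degree $(m-t,\dots,m-t)$. For each $t$, these forms give $D(m)-D(m-1)$ copies of $\Gamma_{i+1}(m-t)$.

The copies are disjoint. Indeed, the first $d-1$ exponents have sum at most $m$ in the first case and sum $m+t$ in the second, and they determine $\mu$.

Put $r=n-i$ and assume that equality holds in (4) for $i+1$. The number of values just constructed is
$$D(m)\big[D(m)^r-D(m-1)^r\big]+\big[D(m)-D(m-1)\big]D(m-1)^r=D(m)^{r+1}-D(m-1)^{r+1}.$$
By (4), these are all the values. By descending induction, equality holds in (4) for every $i$. The same induction shows that each fibre coordinate has mean at most $m/(d-1)$ on $\Gamma_i(m)$.

For $i=1$ we retain the decrease from $m$ to $m-t$. We have $|\Gamma_1(m)|=h_m$ and
$$\sum_{t=1}^m t\,|\Gamma_2(m-t)|=\sum_{l=0}^{m-1}D(l)^{n-1}.$$
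So each fibre coordinate has mean at most $\theta_m m/(d-1)$ on $\Gamma_1(m)$, where
$$\theta_m=1-\frac{D(m)-D(m-1)}{m\,h_m}\sum_{l=0}^{m-1}D(l)^{n-1}\ \longrightarrow\ \theta=1-\frac1{n\,[(n-1)(d-1)+1]}<1 .$$

**The discrepancy.** Any two filtrations of a vector space have a common adapted basis [9, Lemma 3.1]. Choose a basis of $R_m$ adapted to both $\operatorname{ord}_{E'}$ and $\nu$, and let $f$ be the product of its elements. Then
$$\operatorname{ord}_{E'}f=mh_mS_m(E'),\qquad (b_1,\dots,b_N):=\nu(f)=\sum_{\gamma\in\Gamma_1(m)}\gamma .$$
Put $\beta=(d-1)/(\theta_mmh_m)$ and $l_0=(n-1)(d-1)$. By the bound on the means, $\beta b_l\le1$ for $l>l_0$.

Work in a small neighbourhood of $q$. Define
$$V_l=\{z_1=\dots=z_l=0\},\qquad f_0=f,\qquad f_l=(f_{l-1}/z_l^{b_l})|_{V_l}.$$
Start from the point $V_N$ and apply (D) repeatedly, using $\beta b_l\le1$. This shows that $(V_{l_0},\beta\operatorname{div}f_{l_0})$ is lc at $q$.

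Next let $1\le l\le l_0$, and suppose that $(V_l,\beta\operatorname{div}f_l)$ is lc at some point $q'\in W\cap V_l$. By (D), the pair $(V_{l-1},\beta\operatorname{div}(f_{l-1}/z_l^{b_l}))$ is lc near $q'$. Since $\pi_n|_W$ is a submersion, $W\cap V_{l-1}$ has points near $q'$ with $z_l\ne0$. At those points $(V_{l-1},\beta\operatorname{div}f_{l-1})$ is lc.

By descending induction, $(X,\beta\operatorname{div}f)$ is lc at some point of $W$, hence at its generic point. Therefore $A(E')\ge\beta\operatorname{ord}_{E'}f$, which is the following estimate.

**Proposition 2.** *If $E'$ has dominant center, then $(d-1)S_m(E')\le\theta_mA(E')$ for all $m\ge1$.*

**End of the proof.** Suppose that a $G$-invariant divisor $E$ has $A(E)\le(d-1)S(E)$. Choose $\lambda>0$ such that $\rho=v_E(\lambda)$ lies in $(\theta,1)$. Let $s_1,\dots,s_M$ be an adapted basis of $\{s\in R_m:\operatorname{ord}_Es\ge\lambda m\}$. As $m\to\infty$, we have $M/h_m\to\rho$ and
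$$\frac1{mM}\sum_j\operatorname{ord}_Es_j\ \longrightarrow\ S'=\lambda+\frac1\rho\int_\lambda^\infty v_E\ >\ \lambda+\int_\lambda^\infty v_E\ \ge\ S(E).$$
Fix a rational $\varepsilon>0$ with $(1-\varepsilon)S'>S(E)$. Let $\mathcal M\subset|mML|$ be spanned by the translates of $s_1\cdots s_M$, and put $\alpha=(1-\varepsilon)(d-1)/(mM)$.

Since $E$ is invariant, $\operatorname{ord}_E\mathcal M=\sum_j\operatorname{ord}_Es_j$. For large $m$ this gives $\alpha\operatorname{ord}_E\mathcal M>A(E)$. Proposition 1 then provides a divisor $E'$ with dominant center. Extending $s_1,\dots,s_M$ to a basis of $R_m$ and using Proposition 2, we get
$$A(E')\le\alpha\operatorname{ord}_{E'}\mathcal M\le\frac{h_m}{M}(d-1)S_m(E')\le\frac{h_m\theta_m}{M}A(E').$$
But $h_m\theta_m/M\to\theta/\rho<1$ and $A(E')>0$, so this is impossible for large $m$. By (B) and (A), and by Theorem 1 for $d=2$, we obtain the general result.

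**Theorem 2.** *Let $d$ be a prime power and $n\ge2$. For every nonzero state $\psi$ of a connected stabilizer code in $(\mathbb C^d)^{\otimes n}$, the hypersurface $X_\psi\subset(\mathbb P^{d-1})^n$ is a K-polystable Fano variety and carries a Kähler–Einstein metric.*

## 6. Quantum circuits and Einstein geometry

Now we return to qubits and to the circuits considered in [1]. A Clifford circuit maps $|0\cdots0\rangle$ to a stabilizer state. Such a state is a product of one-qubit states and genuinely entangled stabilizer states.

Each irreducible component of its hypersurface is therefore $X_\phi\times(\mathbb P^1)^k$, where $\phi$ is one of these factors. For a one-qubit factor, $X_\phi$ is a point. Products of Einstein metrics with the same constant are Einstein, so Theorem 1 gives the following.

**Corollary 2.** *At every stage of a Clifford circuit started in $|0\cdots0\rangle$, every irreducible component of the hypersurface is Kähler–Einstein. The components correspond to the genuinely entangled blocks of qubits, counting a single unentangled qubit as a block.*

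We can also pass to general gates. Let $\psi$ be a unit vector in a connected code, and suppose that all its two-qubit marginals are maximally mixed. By (2), an infinitesimal automorphism of $X$ is given by traceless matrices $T_i$ with $\sum_iT_i\psi=\mu\psi$. Taking the inner product with $\psi$ gives $\mu=0$. Hence
$$0=\Big\|\sum_iT_i\psi\Big\|^2=\frac12\sum_i\operatorname{tr}T_i^\dagger T_i .$$
So $\operatorname{Aut}X$ is finite and $X$ is K-stable.

K-stability is a Zariski open condition in families of Fano varieties [14,21], and irreducibility of $F$ is open as well. Moreover, a proper algebraic subset of a product of general linear groups meets the product of the unitary groups in a set of measure zero. This proves the following.

**Corollary 3.** *Fix a circuit layout. Suppose that one choice of gates prepares a state of a connected code whose two-qubit marginals are all maximally mixed. Then, for almost every choice of unitary gates, the output has a K-stable, Kähler–Einstein hypersurface.*

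For example, this applies to a ring of $n\ge5$ qubits with one gate on each neighbouring pair, since that layout prepares the ring graph state.

## 7. Entangled states without an Einstein metric

In view of the four-qubit case, one might expect genuine entanglement and maximally mixed one-qubit marginals to be sufficient. We now show that they are not.

Let $n\ge5$. In affine coordinates, consider
$$P=(x_1-x_2)\,Q+\gamma\,(x_1+x_2)\,\Pi,\qquad \Pi=x_3\cdots x_n ,$$
with the following data.

- For $n\ne6$, $Q$ is the elementary symmetric polynomial of degree $t=\lfloor(n-3)/2\rfloor$ in $x_3,\dots,x_n$. These variables have weight $1$, and $\gamma^2=\binom{n-3}{t}-\binom{n-3}{t-1}>0$.
- For $n=6$, $Q=\sqrt2\,x_3+x_4x_5+x_4x_6+x_5x_6$. The weights of $x_3,\dots,x_6$ are $2,1,1,1$, and $t=2$, $\gamma=1$.

In both cases $Q$ has weighted degree $t$. Let $w>t$ be the weighted degree of $\Pi$.

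The polynomials $Q$ and $\Pi$ are coprime, and $P$ involves every variable. So the state is genuinely entangled.

Its two summands are orthogonal Bell states tensored with orthogonal vectors, so the first two marginals are maximally mixed. No two monomials of $Q$ differ in exactly one variable, so the other marginals are diagonal. The choice of $\gamma$ makes their diagonal entries equal.

The functions $x_2,\dots,x_n$ are birational coordinates on $X$, because
$$u:=x_1-x_2=-\frac{2\gamma x_2\Pi}{Q+\gamma\Pi}.$$
Let $\operatorname{ord}_E$ be the monomial valuation in these coordinates with the above weights and weight $0$ on $x_2$. Then $\operatorname{ord}_Eu=w-t$. On the affine chart, $K_X$ is generated by $dx_2\wedge\dots\wedge dx_n/(Q+\gamma\Pi)$. Hence
$$A(E)=w-t .$$

To bound $S(E)$, let $\tilde v$ be the monomial valuation on $Y$ in the coordinates $u,x_2,\dots,x_n$, with weight $w-t$ on $u$ and the other weights unchanged. Then $\tilde v(P)=w$, and $\operatorname{ord}_E(s|_X)\ge\tilde v(s)$ for every polynomial $s$.

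Let $\Sigma(m)$ be the sum of $\tilde v$ over an adapted basis of $H^0(Y,mL)$. The filtration of forms of bidegree $(m,m)$ by order along $x_1=x_2$ has pieces of dimension $2(m-k)+1$, for $0\le k\le m$. It follows that
$$\Sigma(m)=(m+1)^n\left[(w-t)\,\frac{m(2m+1)}{6(m+1)}+\frac{wm}{2}\right].$$
This is a polynomial in $m$ with leading coefficient $\kappa=(w-t)/3+w/2$.

The multiples of $F$ form a subspace of total weight $\Sigma(m-1)+wm^n$. The quotient $R_m$ therefore has total weight $((n+1)\kappa-w)m^n+O(m^{n-1})$. Since $h_m\sim nm^{n-1}$, we get $S(E)\ge((n+1)\kappa-w)/n$, that is,
$$S(E)-A(E)\ \ge\ \frac{3(n-1)w-2(2n-1)(w-t)}{6n}.$$

The numerator is $0$, $9$ and $12$ for $n=5$, $6$ and $7$. For $n\ge8$ we have $w=n-2$ and $w-t\le n/2$, so it is at least $n^2-8n+6>0$. By (B), $X$ is not K-polystable for $n\ge6$.

Finally, let $n=5$ and suppose that $X$ is K-polystable. By (B) and (2), $\operatorname{ord}_E$ is proportional to the weight valuation of a one-parameter subgroup of $\mathrm{PGL}_2^5$. The valuation is trivial on $\mathbb C(x_1)$ and on $\mathbb C(x_2)$, so the subgroup fixes $x_1$ and $x_2$. Then $u$ is invariant and has weight $0$. This contradicts $\operatorname{ord}_Eu=2$. With (A), we obtain the following.

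**Theorem 3.** *For every $n\ge5$ there is a genuinely entangled $n$-qubit state, with all one-qubit marginals maximally mixed, whose hypersurface has no Kähler–Einstein metric.*

The bound on $n$ is optimal. For $n=2$ and $n=3$, the only states with these two properties are the Bell and GHZ states, up to local unitaries, and Theorem 1 applies. For $n=4$ the metric exists by [5].

## 8. Conclusions

We have shown that, for stabilizer codes on any number of qubits, non-factorability of all the code polynomials is equivalent to the existence of Einstein metrics on all their zero sets. The metrics also exist for connected codes in every prime power dimension, whatever the singularities. As a consequence, Clifford circuits transform unions of Einstein varieties into unions of Einstein varieties, which gives a precise form to the comparison with gravity in [1]. In addition, the four-qubit criterion fails from five qubits on.

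Our metrics have Euclidean signature, and the proof gives no formula for them. We have not determined which states outside connected codes have an Einstein metric, and local dimensions that are not prime powers remain open.
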